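\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{lemma}[THEOREM]{Lemma}
\newtheorem{proposition}[THEOREM]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\ex}{\vec{e}_1}
\newcommand{\ey}{\vec{e}_2}

\begin{document}

\title[A short proof of ill-posedness in Besov spaces]{A short proof of
ill-posedness of the Euler and Navier--Stokes equations in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Shvydkoy found a divergence-free field in
$H^s\cap B^{-1}_{\infty,\infty}$, for all $s<1/2$, from which no Leray--Hopf
solution of the Navier--Stokes equation departs continuously in
$B^{-1}_{\infty,\infty}$. We derive their theorem from the single fact that such
a solution lies in $H^1$ at almost every time. No estimate of the nonlinear term
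is needed, and the lower bound on the jump is the same for all weak solutions in
the energy class. We also shorten the proof of their theorem for the Euler
equation in $B^s_{r,\infty}$, in the full range $s>\max\{0,n(2/r-1)\}$.
\end{abstract}

\maketitle

\section{Introduction}

Well-posedness of the equations of an incompressible fluid in a Besov space
depends on the summation index as well as on the smoothness. The Euler equation
in dimension $n$ is locally solvable in $B^{n/r+1}_{r,1}$, $1<r\leq\infty$ (see
\cite{chae,pp,vishik}). At the other end of the scale, Cheskidov and Shvydkoy
\cite[Proposition 2.1]{cs} exhibited a periodic field $u_0\in B^s_{r,\infty}$,
$s>\max\{0,n(2/r-1)\}$, such that every weak solution with this datum is
discontinuous in $B^s_{r,\infty}$ at $t=0$. Whole-space versions for $s>1+n/r$
were obtained in \cite{lyz,ly}. Explicit shear flows give quick examples of
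ill-posedness \cite{bt,my,ly}, but where uniqueness is not available an example
does not control the other solutions with the same datum.
Proposition~\ref{p-euler} below is the full statement from \cite{cs}. From that
paper we take the datum, the test frequencies, and the idea of comparing the
nonlinear term with its initial value. We replace its paraproduct estimates by
one application of H\"older's inequality.

Our main simplification concerns the Navier--Stokes equation (NSE) in the
critical space $B^{-1}_{\infty,\infty}$. Bourgain and Pavlovi\'c \cite{bp}
proved norm inflation in the homogeneous version of this space. In
\cite[Lemma 3.1 and Proposition 3.2]{cs} a field is constructed that lies in
$B^{3/r-1}_{r,\infty}$ for all $1<r\leq\infty$ and that no weak solution in the
energy class attains continuously in $B^{-1}_{\infty,\infty}$. That proof
arranges a large energy flux through a sparse sequence of dyadic shells, shows
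by nine paraproduct estimates that the flux would persist along a continuous
trajectory, and concludes that the energy would become infinite. The later
extensions to hyperdissipation \cite{cs2} and to supercritical spaces \cite{cd}
follow the same scheme.

Proposition~\ref{p-nse} shows that all of these steps can be omitted. A solution
in the energy class belongs to $H^1$ at almost every time, so it is enough for
the datum to be at a positive distance from $H^1$ in $B^{-1}_{\infty,\infty}$.
We check this for the periodic Stokeslet, and also for the field of \cite{cs}.
The principle involved is an old one: smooth functions are not dense in Besov
spaces with summation index $\infty$, which is why heat flows and self-similar
solutions in general attain their data there only in the weak-$*$ sense (see
\cite{cannone,lr}). Our observation is that it already yields the theorem of
\cite{cs}. It yields slightly more, since the lower bound holds at almost every
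time, it is independent of the solution even without the energy inequality, and
the exponent $r=1$ is included. The argument applies equally to the heat
equation, so it gives no information on the energy cascade that the construction
in \cite{cs} was also designed to model.

We work on $\T^n=(\R/2\pi\Z)^n$, $n\geq2$, with the normalized measure, and
write $|\cdot|_r$ for the $L^r$ norm and $r'$ for the conjugate exponent. The
dyadic decomposition is that of \cite{cs}. Thus $\la_q=2^q$, and
$\chi\in C_0^\infty(\R^n)$ is radial, nonnegative, equal to $1$ on
$|\xi|\leq1/2$ and to $0$ on $|\xi|\geq1$. With
$\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$ we put $f_{-1}=\hat f(0)$ and
\[
f_q(x)=\sum_{k\in\Z^n}\varphi(k/\la_q)\hat f(k)e^{ik\cdot x}\quad(q\geq0),
\qquad
\|f\|_{B^s_{r,\infty}}=\sup_{q\geq-1}\la_q^s|f_q|_r .
\]
Note that $\varphi=1$ on $|\xi|=1$ and $\varphi=0$ outside $1/2<|\xi|<2$. The
partial sum $f_{\leq q}=\sum_{p\leq q}f_p$ has its frequencies in
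$|k|<\la_{q+1}$. We will use Bernstein's inequality
\begin{equation}\label{bern}
|f_q|_b\lesssim\la_q^{\,n\max\{0,\,1/a-1/b\}}|f_q|_a,
\qquad 1\leq a,b\leq\infty,
\end{equation}
which for $b\leq a$ is just the inclusion $L^a\subset L^b$.

\section{The inviscid case}

A weak solution of the Euler equation
\begin{equation}\label{ee}
u_t+\operatorname{div}(u\otimes u)=-\nabla P,\qquad \operatorname{div}u=0,
\end{equation}
is a field $u\in C_w([0,T);L^2(\T^n))$ for which \eqref{ee} holds in the sense
of distributions. Fix
\begin{equation}\label{range}
1\leq r\leq\infty,\qquad s>s_0=\max\{0,n(2/r-1)\},
\end{equation}
and let $X=B^s_{r,\infty}$. The datum of \cite{cs} is
\[
u_0=v_0\ex+w_0\ey,\qquad v_0=\cos x_2,\qquad
w_0=\sum_{q\geq0}\la_q^{-s}\cos(\la_qx_1),
\]
where $\ex,\ey$ are the first two coordinate vectors. Each cosine occupies a
single dyadic block, so $\|v_0\|_X\leq1$ and $\|w_0\|_X\leq1$.

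\begin{proposition}\label{p-euler}
There is $\delta=\delta(n,r,s)>0$ such that every weak solution of \eqref{ee}
with $u(0)=u_0$ satisfies
\[
\limsup_{t\to0^+}\|u(t)-u_0\|_{B^s_{r,\infty}}\geq\delta .
\]
\end{proposition}

\begin{proof}
We first claim that there is $K=K(n,r,s)>0$ such that for scalar $f,g\in X$
\begin{equation}\label{product}
|\widehat{fg}(k)|\leq K\la_q^{-s}\|f\|_X\|g\|_X
\qquad\text{whenever } |k|\geq\la_q,\ q\geq1.
\end{equation}
Let $F=f_{\leq q-2}$ and $G=g_{\leq q-2}$. All frequencies of $FG$ are shorter
than $\la_q$, and therefore
\[
|\widehat{fg}(k)|\leq|fg-FG|_1\leq|f-F|_r|g|_{r'}+|F|_{r'}|g-G|_r .
\]
Here $|f-F|_r\leq\sum_{p\geq q-1}\la_p^{-s}\|f\|_X\lesssim\la_q^{-s}\|f\|_X$.
By \eqref{bern} and \eqref{range}, both $|f|_{r'}$ and $|F|_{r'}$ are at most
$\sum_p|f_p|_{r'}\lesssim\sum_p\la_p^{s_0-s}\|f\|_X\lesssim\|f\|_X$. The same
bounds hold for $g$, and \eqref{product} follows.

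Now fix $t\in(0,T)$ and put $d=\sup_{0<\tau\leq t}\|u(\tau)-u_0\|_X$. We need a
lower bound on $d$ independent of $t$ and $u$, so we may assume $d<\infty$. The
first two components $v,w$ of $u$ then have $X$-norm at most $1+d$ on $[0,t]$.
Let $\xi_q=\la_q\ex+\ey$. Testing \eqref{ee} with the divergence-free field
$(\la_q\ey-\ex)e^{-i\xi_q\cdot x}$ and using weak continuity in time, we get
\[
(\la_q\hat w-\hat v)(\xi_q,\tau)\Big|_{\tau=0}^{\tau=t}
=-i\int_0^t\big[(\la_qv+w)(\la_qw-v)\big]^\wedge(\xi_q,\tau)\,d\tau .
\]
By \eqref{product} with $g=1$, the left side is $O(\la_q^{1-s})$. By
\eqref{product} again, the integrand is
$\la_q^2\,\widehat{vw}(\xi_q,\tau)+O(\la_q^{1-s})$, uniformly in $\tau$. Hence
\begin{equation}\label{average}
\int_0^t\la_q^s\,\widehat{vw}(\xi_q,\tau)\,d\tau\to0\qquad\text{as }q\to\infty.
\end{equation}
On the other hand, $\la_q^s\,\widehat{v_0w_0}(\xi_q)=1/4$. Applying
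\eqref{product} to $vw-v_0w_0=(v-v_0)w+v_0(w-w_0)$, we see that the integrand in
\eqref{average} stays within $Kd(d+2)$ of $1/4$. Thus $Kd(d+2)\geq1/4$, that is,
$d\geq\delta:=\sqrt{1+1/(4K)}-1$.
\end{proof}

\section{Ill-posedness of the NSE}

On $\T^3$ we consider the equation
\begin{equation}\label{nse}
u_t+\operatorname{div}(u\otimes u)=\nu\Delta u-\nabla P,\qquad
\operatorname{div}u=0,
\end{equation}
with $\nu>0$, and its weak solutions in the energy class
$C_w([0,T);L^2)\cap L^2([0,T);H^1)$. These include the Leray--Hopf solutions,
which exist for every divergence-free datum in $L^2$ (see \cite{temam}). For a
field $V$ we set
\[
\delta(V)=\limsup_{q\to\infty}\la_q^{-1}|V_q|_\infty .
\]
Let $\Pi(\xi)=I-|\xi|^{-2}\xi\otimes\xi$ be the projection onto $\xi^\perp$. Our
datum is the periodic Stokeslet
\[
U(x)=\sum_{k\in\Z^3\setminus\{0\}}m(k)e^{ik\cdot x},\qquad
m(\xi)=|\xi|^{-2}\,\Pi(\xi)\ex .
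\]
It is real because $m$ is real and even, and divergence-free because
$k\cdot m(k)=0$. Since $|m(k)|\leq|k|^{-2}$, it belongs to $H^s$ for all
$s<1/2$.

\begin{lemma}\label{l-datum}
The field $U$ lies in $B^{3/r-1}_{r,\infty}$ for every $1\leq r\leq\infty$, and
$\delta(U)\geq4\pi/3$.
\end{lemma}

\begin{proof}
For $\psi\in C_0^\infty(\R^3)$ and $\la\geq1$, the Poisson summation formula
reads
\[
S_\la\psi(x):=\sum_{k\in\Z^3}\psi(k/\la)e^{ik\cdot x}
=\la^3\sum_{l\in\Z^3}\Psi\big(\la(x+2\pi l)\big),
\]
where $\Psi(x)=\int\psi(\xi)e^{i\xi\cdot x}d\xi$ is a Schwartz function. The
first sum gives $|S_\la\psi|_\infty\lesssim\la^3$ and the second gives
$|S_\la\psi|_1\lesssim1$. By H\"older's inequality and by convergence of Riemann
sums, respectively,
\begin{equation}\label{kernel}
|S_\la\psi|_r\lesssim\la^{3-3/r},\qquad
\lim_{\la\to\infty}\la^{-3}S_\la\psi(0)=\int_{\R^3}\psi\,d\xi .
\end{equation}
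We have $U_{-1}=0$ and, by homogeneity, $U_q=\la_q^{-2}S_{\la_q}(\varphi m)$ for
$q\geq0$, where $\varphi m\in C_0^\infty$. So $|U_q|_r\lesssim\la_q^{1-3/r}$,
which is the first assertion. Since $\ex\cdot\Pi(\xi)\ex=1-\xi_1^2/|\xi|^2$ has
mean $2/3$ on spheres,
\begin{align*}
\lim_{q\to\infty}\la_q^{-1}\,\ex\cdot U_q(0)
&=\frac{8\pi}{3}\int_0^\infty\big(\chi(\rho\ex/2)-\chi(\rho\ex)\big)\,d\rho\\
&=\frac{8\pi}{3}\int_0^\infty\chi(\rho\ex)\,d\rho\geq\frac{4\pi}{3}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p-nse}
Every weak solution $u\in C_w([0,T);L^2)\cap L^2([0,T);H^1)$ of \eqref{nse} with
datum $V$ satisfies
\begin{equation}\label{jump}
\|u(t)-V\|_{B^{-1}_{\infty,\infty}}\geq\delta(V)
\qquad\text{for almost every }t\in(0,T).
\end{equation}
In particular, if $u(0)=U$, then
\[
\limsup_{t\to0^+}\|u(t)-U\|_{B^{-1}_{\infty,\infty}}\geq4\pi/3 .
\]
\end{proposition}

\begin{proof}
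For almost every $t$ we have $u(t)\in H^1$. For such $t$ and $q\geq0$,
\eqref{bern} and Parseval's identity give
\begin{equation}\label{tail}
|u_q(t)|_\infty\lesssim\la_q^{3/2}|u_q(t)|_2\lesssim\la_q^{1/2}|\nabla u(t)|_2 .
\end{equation}
Therefore
\[
\|u(t)-V\|_{B^{-1}_{\infty,\infty}}
\geq\la_q^{-1}|V_q|_\infty-C\la_q^{-1/2}|\nabla u(t)|_2 ,
\]
and the upper limit as $q\to\infty$ is \eqref{jump}. The second statement
follows from Lemma~\ref{l-datum}, because a set of full measure in $(0,T)$
accumulates at $0$.
\end{proof}

This completes the proof of the theorem. The datum can be made arbitrarily
small, since $\delta(\varepsilon U)=\varepsilon\delta(U)$ for $\varepsilon>0$.
We close with two remarks.

First, \eqref{jump} also covers the particular field $V$ constructed in
\cite{cs}. All we need from its definition is that, along a sequence
$\la=\la_{q_j}\to\infty$,
\[
\hat V(k)=\la^{-2}\,\Pi(k)\ey\qquad\text{for }k/\la\in Q=[1-c,1+c]\times[-c,c]^2,
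\]
where $c>0$ is small and fixed. The function
$\varphi(\xi)\,\ey\cdot\Pi(\xi)\ey$ equals $1$ at $\xi=\ex$, so it is at least
$1/2$ on a ball contained in $Q$. Take a nonnegative $\psi\in C_0^\infty$
supported in that ball with $\int\psi=1$. By Parseval's identity and
\eqref{kernel}, for large $j$,
\[
|V_{q_j}|_\infty\,|S_\la\psi|_1
\geq\sum_k\psi(k/\la)\varphi(k/\la)\,\ey\cdot\hat V(k)
\geq\frac{S_\la\psi(0)}{2\la^2}\geq\frac{\la}{4}.
\]
As $|S_\la\psi|_1\lesssim1$, we get $\delta(V)>0$. This is Proposition 3.2 of
\cite{cs} for its own datum, with a constant that does not depend on $u$.

Second, replace $|\xi|^{-2}$ by $|\xi|^{-\theta}$ in the definition of $m$,
where $3/2<\theta<5/2$. Then $U\in L^2$, and the proof of Lemma~\ref{l-datum}
gives $U\in B^{3/r+\theta-3}_{r,\infty}$ for $1\leq r\leq\infty$, together with
\[
\lim_{q\to\infty}\la_q^{\theta-3}\,\ex\cdot U_q(0)
=\frac{8\pi}{3}(2^{3-\theta}-1)\int_0^\infty\chi(\rho\ex)\rho^{2-\theta}d\rho>0 .
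\]
By \eqref{tail}, $\la_q^{\theta-3}|u_q(t)|_\infty\to0$ for almost every $t$.
Hence every solution in the energy class with datum $U$ is discontinuous at
$t=0$ in $B^{\theta-3}_{\infty,\infty}$, and by \eqref{bern} in each
$B^{3/r+\theta-3}_{r,\infty}$, with a jump bounded below independently of the
solution. This contains Theorem 1.1 of \cite{cd}. Since the equation itself was
not used, the choice $\theta=4-2\alpha$ also gives the discontinuity in
$B^{1-2\alpha}_{\infty,\infty}$ found in \cite{cs2} for the dissipation
$(-\Delta)^\alpha$, $1\leq\alpha<5/4$.

\end{document}
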